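\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\mathbb{H}^2}
\newcommand{\out}{{\rm Out}}

\newtheorem{imain}{Theorem}
\renewcommand{\theimain}{\Alph{imain}}
\newtheorem{main}{Theorem}
\newtheorem{lemma}[main]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[main]{Remark}

\title{On normal surface subgroups of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Nicol\'as proved that a K\"ahler group is virtually a direct product if it has a normal surface subgroup in which it
preserves a non-trivial conjugacy class. We give a short proof of this theorem. In place of the theorem of Gromov and Schoen on
actions on trees, it uses the classical theorem of Castelnuovo and de Franchis, applied once on an explicit finite cover.
\end{abstract}

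\section{Introduction}

Let $S$ be a closed orientable hyperbolic surface and let $G=\pi_1(S)$. A short exact sequence
\begin{equation}\label{ses}
1\longrightarrow G\longrightarrow \Gamma\longrightarrow Q\longrightarrow 1
\end{equation}
has a monodromy map $Q\to\out(G)$, through which $\Gamma$ permutes the conjugacy classes of $G$. In general any map $Q\to\out(G)$
can occur. This is no longer so if $\Gamma$ is a \emph{K\"ahler group}, that is, the fundamental group of a compact K\"ahler
manifold (see~\cite{ABCKT}). Shiga~\cite{Shiga} showed that the monodromy of a non-isotrivial holomorphic family of Riemann
surfaces over a curve of finite type is irreducible. Bregman and Zhang~\cite{BZ} showed that the monodromy of \eqref{ses} is finite
when $\Gamma$ is K\"ahler and $Q$ is Abelian. Our purpose is to give a simpler proof of the following theorem of
Nicol\'as~\cite[Theorem~1]{Nicolas}. Simple closed curves are always assumed to be homotopically non-trivial.

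\begin{imain}[Nicol\'as]\label{A}
Assume that the group $\Gamma$ in \eqref{ses} is K\"ahler and preserves the conjugacy class in $G$ of a simple closed curve. Then
$\Gamma$ has a finite index subgroup $\Gamma_1$ which is the internal direct product of $G$ and a subgroup $K$. In other words,
\eqref{ses} splits as a direct product over a finite index subgroup $Q_1\cong K$ of $Q$.
\end{imain}

Nicol\'as also treats arbitrary closed curves. He lifts them to simple ones by a theorem of Scott~\cite{Scott}, and so replaces $G$
by a finite index subgroup \cite[Section~4.3]{Nicolas}. We obtain this extension without Scott's theorem and without changing $G$.

\begin{imain}\label{B}
The conclusion of Theorem \ref{A} holds whenever $\Gamma$ is K\"ahler and preserves the conjugacy class of a non-trivial element
of $G$.
\end{imain}

The proof in~\cite{Nicolas} has three steps. First, Bass-Serre theory and the Dehn-Nielsen-Baer Theorem give an action of a finite
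index subgroup of $\Gamma$ on the tree dual to the curve. Second, the theorem of Gromov and Schoen~\cite{GS} provides a map onto a
Fuchsian group whose kernel meets $G$ trivially. Third, this kernel gives the direct factor. The depth lies in the second step, which
rests on the existence and regularity of harmonic maps to trees. Napier and Ramachandran~\cite{NR} have another approach to the
fibrations of Gromov and Schoen, which requires potential theory on non-compact K\"ahler manifolds.

We keep Nicol\'as's outline and his tree, but we need neither of these theories. The observation is that a finite index subgroup of
$\Gamma$ maps onto the fundamental group of a finite quotient graph of the tree, and that this graph has first Betti number at
least $2$. This gives two cohomology classes with zero cup product, and hence a fibration by the theorem of Castelnuovo and
de Franchis. A priori this fibration is tied to the tree only through these classes. However, the fundamental group of its fiber is
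finitely generated, and that is enough to force it to fix two edges. The only analysis involved is the Hodge decomposition of a
compact K\"ahler manifold.

Several of the tools are borrowed. The action on the circle that we use for the first step is Nielsen's~\cite{Nielsen}. The passage
from cup products to fibrations is due to Catanese~\cite{Catanese}. Johnson and Rees~\cite{JR} used finite covers to make a free
product decomposition visible in cohomology, and finite covers of $S$ also play a role in~\cite{BZ}. Lemma \ref{key} is a variant of a
classical principle: if a group acts minimally on a tree, a finitely generated normal subgroup acts trivially or cocompactly (compare
Karrass and Solitar~\cite{KS}). We do not address the results of~\cite{Nicolas} on normal subgroups that are not surface groups.

Section \ref{trees} contains the group theory and does not use the K\"ahler hypothesis. Theorem \ref{A} is proved in
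Section \ref{kahler} and Theorem \ref{B} in Section \ref{curves}.

\section{Surface groups and their dual trees}\label{trees}

\subsection{Extending the action on the dual tree}\label{ext}

{\bf Notations.} We write $S=G\backslash\hp$. An element $g\neq 1$ of $G$ has an attracting fixed point $g^+$ and a repelling fixed
point $g^-$ on the circle $\partial\hp$. Its axis is the only geodesic line that it preserves, and its centralizer in $G$ is cyclic.

\medskip

An automorphism $\varphi$ of $G$ is a quasi-isometry of $G$, and so defines a quasi-isometry of $\hp$. It therefore induces a
homeomorphism of $\partial\hp$ (see~\cite[Chapter~III.H.3]{BH}), which sends $g^+$ to $\varphi(g)^+$ for all $g\neq1$. Since the points
$g^+$ are dense, any group $\Gamma$ as in \eqref{ses} acts on $\partial\hp$ by homeomorphisms, extending the action of $G$, with
\begin{equation}\label{circle}
x\cdot g^{\pm}=(xgx^{-1})^{\pm}\qquad (x\in\Gamma,\ g\in G\setminus\{1\}).
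\end{equation}

For the rest of Section \ref{trees} we assume that $\Gamma$ preserves the conjugacy class of an element $c\in G$ represented by a simple
closed curve $\gamma$, which we take to be a geodesic. The lifts of $\gamma$ to $\hp$ are the axes of the conjugates of $c$. They form
a locally finite family $L$ of disjoint lines. The \emph{dual tree} $T$ has a vertex for each component of $\hp\setminus\bigcup L$, and
an edge for each line of $L$, joining the components on its two sides. The group $G$ acts on $T$ without inversions.

\begin{lemma}\label{action}
The action of $G$ on $T$ extends to $\Gamma$.
\end{lemma}

\begin{proof}
An oriented edge $e$ is a line of $L$ together with the side to which $e$ points. It is determined by the open arc
$I_e\subset\partial\hp$ lying on that side. By \eqref{circle} and the hypothesis on $c$, the group $\Gamma$ permutes these arcs.
Hence it acts on the oriented edges, and this action commutes with the reversal $e\mapsto\bar e$. An edge $f\neq\bar e$ starts where
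$e$ ends if and only if $I_f$ is maximal among the arcs of the family that are properly contained in $I_e$. This condition is
$\Gamma$-invariant, so $\Gamma$ acts by automorphisms of $T$.
\end{proof}

\subsection{A finite quotient graph}\label{graph}

Let $G'$ be the kernel of the natural map from $G$ onto $H=H_1(S,\Z/2)$. Let $Y=G'\backslash T$ and let $q:T\to Y$ be the projection.

\begin{lemma}\label{betti}
The connected graph $Y$ is finite and $b_1(Y)\geq 2$.
\end{lemma}

\begin{proof}
Consider the regular covering $G'\backslash\hp\to S$, of degree $d=|H|$. The edges of $Y$ correspond to the components of the
preimage of $\gamma$, and its vertices to the components of the preimage of $S\setminus\gamma$. If $W$ is $\gamma$ or a component of
$S\setminus\gamma$, the number of components over $W$ is the index in $H$ of the image of $\pi_1(W)$.

Let $k\in\{1,2\}$ be the number of components of $S\setminus\gamma$. The class of $\gamma$ in $H$ has order $2$ if $k=1$ and is zero
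if $k=2$, so $Y$ has $kd/2$ edges. Each component of $S\setminus\gamma$ has positive genus. It thus contains two curves with
intersection number one, and these are independent in $H$. So $Y$ has at most $kd/4$ vertices, and $b_1(Y)\geq 1+kd/4\geq2$.
\end{proof}

Since $G'$ is characteristic in $G$, it is normal in $\Gamma$, and $\Gamma$ acts on $Y$. Let $\Gamma_0$ be the subgroup fixing every
oriented edge of $Y$. It is a normal subgroup of finite index in $\Gamma$, it contains $G'$, and $q\circ x=q$ for all
$x\in\Gamma_0$. Fix a vertex $v$ of $T$ and define
\[
\phi:\Gamma_0\longrightarrow\pi_1(Y,q(v))
\]
by letting $\phi(x)$ be the class of the projection of a path from $v$ to $xv$. As $T$ is a tree, the choice of the path does not
matter. The map $\phi$ is a homomorphism, because the segments $[xv,xyv]$ and $[v,yv]$ have the same projection. It is surjective,
because every edge loop at $q(v)$ lifts to a path from $v$ to a vertex of $G'v$.

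\subsection{Finitely generated normal subgroups}

\begin{lemma}\label{key}
Let $u:\pi_1(Y,q(v))\to\R$ be a non-zero homomorphism and let $a=u\circ\phi$. If $N$ is a finitely generated normal subgroup of
$\Gamma_0$ contained in $\ker a$, then $N\cap G=\{1\}$.
\end{lemma}

\begin{proof}
Represent $u$ by a cellular $1$-cochain on $Y$. After rescaling $u$, we may assume that its values on edges lie in $[-1,1]$.
For a vertex $w$ of $T$, let $h(w)$ be the value of this cochain on the projection of a path from $v$ to $w$. The function $h$ is
$1$-Lipschitz and satisfies
\[
h(xw)=a(x)+h(w)\qquad(x\in\Gamma_0).
\]
In particular it is $N$-invariant.

Let $n_1,\dots,n_r$ generate $N$ and let $D$ be a finite subtree containing $v,n_1v,\dots,n_rv$. Since $D$ meets each $n_iD$, the
union $U=\bigcup_{n\in N}nD$ is connected. So $U$ is an $N$-invariant subtree, and $|h|\leq M$ on its vertices for some $M$.
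As $\phi$ is onto, $a$ is non-zero and we can choose $x\in\Gamma_0$ with $a(x)\geq 2M+2$. Then $h\geq M+2$ on the vertices of $xU$,
so the subtrees $U$ and $xU$ are at distance at least $2$.

The subtree $xU$ is also $N$-invariant, because $N$ is normal. Hence $N$ fixes pointwise the unique shortest path from $U$ to $xU$,
which has at least two edges. An element of $N\cap G$ therefore preserves two distinct lines of $\hp$, and must be trivial.
\end{proof}

\section{K\"ahler extensions by a surface group}\label{kahler}

\subsection{Applying Castelnuovo and de Franchis' Theorem}

We use the following classical result (see~\cite[Chapter~2]{ABCKT} or~\cite{Catanese}). The map $f$ in it comes from the Stein
factorization of the ratio of the two forms.

\begin{main}[Castelnuovo-de Franchis]\label{cdf}
Let $X$ be a compact connected K\"ahler manifold and let $\alpha,\beta$ be linearly independent holomorphic $1$-forms on $X$ with
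$\alpha\wedge\beta=0$. Then there is a surjective holomorphic map $f:X\to C$ with connected fibers, where $C$ is a closed Riemann
surface of genus at least $2$, such that $\alpha$ and $\beta$ are pullbacks of holomorphic $1$-forms on $C$.
\end{main}

The next lemma is a standard consequence (see~\cite{Catanese} and~\cite[Lemma~3]{CKO}). We include the proof to show all that is
needed from K\"ahler geometry.

\begin{lemma}\label{fib}
Let $X$ be a compact connected K\"ahler manifold and let $a,b\in H^1(X,\R)={\rm Hom}(\pi_1(X),\R)$ be linearly independent classes
with $a\smile b=0$. Then $\pi_1(X)$ has a finitely generated normal subgroup $N\subset\ker a$ such that $\pi_1(X)/N$ is isomorphic to
a cocompact Fuchsian group.
\end{lemma}

\begin{proof}
By the Hodge decomposition, $a=[\alpha+\bar\alpha]$ and $b=[\beta+\bar\beta]$ for non-zero holomorphic $1$-forms $\alpha,\beta$. The
holomorphic form $\alpha\wedge\beta$ represents the $(2,0)$-component of $a\smile b$, so it vanishes. If $\beta=\lambda\alpha$ for a
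constant $\lambda$, then $\lambda\notin\R$ and $a\smile b=(\bar\lambda-\lambda)[\alpha\wedge\bar\alpha]$. This class is non-zero, since
$\int_X i\alpha\wedge\bar\alpha\wedge\omega^{\dim X-1}>0$ for a K\"ahler form $\omega$, a contradiction. So Theorem \ref{cdf} applies
and gives $f:X\to C$. Let $F$ be a regular fiber and let $N$ be the image of $\pi_1(F)$ in $\pi_1(X)$. It is finitely generated because
$F$ is compact, and it lies in $\ker a$ because $\alpha$ restricts to zero on $F$.

Let $C^\circ$ be the complement of the critical values $p_1,\dots,p_s$ of $f$, let $\delta_i$ be a small loop around $p_i$, and let
$X^\circ=f^{-1}(C^\circ)$. The fiber bundle $X^\circ\to C^\circ$ gives an exact sequence
\[
\pi_1(F)\longrightarrow\pi_1(X^\circ)\longrightarrow\pi_1(C^\circ)\longrightarrow1.
\]
The group $\pi_1(X)$ is obtained from $\pi_1(X^\circ)$ by killing the meridians of the irreducible components of the fibers
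$f^{-1}(p_i)$. The meridian of a component of multiplicity $m$ maps to a conjugate of $\delta_i^m$. Hence $N$ is normal and
\[
\pi_1(X)/N\cong\pi_1(C^\circ)/\langle\!\langle\delta_1^{m_1},\dots,\delta_s^{m_s}\rangle\!\rangle,
\]
where $m_i$ is the greatest common divisor of the multiplicities in $f^{-1}(p_i)$. This is the fundamental group of a closed orientable
$2$-orbifold of genus at least $2$, and such an orbifold is hyperbolic.
\end{proof}

\subsection{The product decomposition}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\phi:\Gamma_0\to\pi_1(Y)$ be the surjection of Section \ref{graph}. As $\Gamma_0$ has finite index in $\Gamma$, it is the
fundamental group of a compact K\"ahler manifold $X$. The graph $Y$ is aspherical, so $\phi$ is induced by a continuous map
$X\to Y$. By Lemma \ref{betti} there are two independent classes in $H^1(Y,\R)$. Their pullbacks $a,b\in H^1(X,\R)$ are independent
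because $\phi$ is onto, and $a\smile b=0$ because $H^2(Y,\R)=0$. Let $N$ be the normal subgroup of $\Gamma_0$ given by
Lemma \ref{fib}. By Lemma \ref{key}, $N\cap G=\{1\}$.

The group $G_0=G\cap\Gamma_0$ has finite index in $G$ and is normal in $\Gamma$. Since $N\cap G_0=\{1\}$, it commutes with $N$ and
embeds in the Fuchsian group $\Gamma_0/N$. Being torsion-free, it acts freely on $\hp$ through this embedding. The quotient is an
aspherical surface whose second homology group is $H_2(G_0,\Z)\neq0$, so it is compact. Thus $G_0$ has finite index in $\Gamma_0/N$,
and $G_0N$ has finite index in $\Gamma$.

Let $K$ be the centralizer of $G_0$ in $\Gamma$. It is normal in $\Gamma$, and $K\cap G=\{1\}$ because $G_0$ is not cyclic. So
$\Gamma_1=GK$ is the direct product of $G$ and $K$. It contains $G_0N$ and therefore has finite index in $\Gamma$.
\end{proof}

\section{Arbitrary closed curves}\label{curves}

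The following lemma is usually explained by means of the subsurface filled by a curve. We prove it directly from the action
\eqref{circle} on the circle.

\begin{lemma}\label{simple}
Let $\Gamma$ be any group as in \eqref{ses} that preserves the conjugacy class of an element $c\neq1$ of $G$. Then a finite index
subgroup of $\Gamma$ containing $G$ preserves the conjugacy class of a simple closed curve.
\end{lemma}

\begin{proof}
Roots are unique in $G$, so we may assume that $c$ is not a proper power. Then $\langle c\rangle$ is the stabilizer in $G$ both of the
axis $\ell$ of $c$ and of the point $c^+$. If the closed geodesic representing $c$ is simple, we are done. Otherwise, choose a shortest
non-degenerate segment of $\ell$ whose endpoints have the same image in $S$, and write it as $[p,gp]$ with $g\in G$. Its image is a
simple closed curve representing $g$. The segment is shorter than the translation length of $c$, so $g\notin\langle c\rangle$. Hence
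$g\ell$ crosses $\ell$ at $gp$, and $g^{-1}\ell$ crosses $\ell$ at $p$.

Let $Z$ be the centralizer of $c$ in $\Gamma$. It fixes $c^+$ and $c^-$, and the hypothesis says that $\Gamma=GZ$. Let
$P\subset\partial\hp$ be the set of endpoints of the $G$-translates of $\ell$ that cross $\ell$. Two lines cross exactly when their
endpoints are linked, so $P$ is $Z$-invariant by \eqref{circle}. The translates of $\ell$ form a locally finite family, so
$\langle c\rangle\backslash P$ is finite. Let $Z_1$ be the stabilizer in $Z$ of the point $\xi=gc^+\in P$. Then $\langle c\rangle Z_1$ has
finite index in $Z$, and $GZ_1$ has finite index in $\Gamma$. It suffices to show that every $z\in Z_1$ commutes with $g$.

Let $I$ be the component of $\partial\hp\setminus\{c^+,c^-\}$ containing $\xi$. The set $P\cap I$ is a finite union of
$\langle c\rangle$-orbits, so it is ordered like $\Z$. The element $z$ preserves this ordered set and fixes $\xi$, hence fixes it
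pointwise. In particular $z$ fixes the endpoint $\eta$ of $g^{-1}\ell$ that lies in $I$. Thus $z$ fixes $c^+$, $gc^+$, $\eta$ and
$g\eta\in\{c^+,c^-\}$. It follows that the element $g^{-1}zgz^{-1}$ of $G$ fixes $c^+$ and $\eta$. It is then a power of $c$ with a
fixed point in $I$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The finite index subgroup given by Lemma \ref{simple} is K\"ahler and contains $G$. Apply Theorem \ref{A} to it.
\end{proof}

\begin{rem}
In both theorems it is enough that the conjugacy class have a finite $\Gamma$-orbit, since we may pass to its stabilizer. This covers
curves that are preserved only up to orientation.

The theorems also hold when $S$ is not orientable. The orientation subgroup $G^+$ is characteristic in $G$, and if $\Gamma$ preserves
the $G$-conjugacy class of $c\neq1$, then the $G^+$-conjugacy class of $c^2$ has a finite orbit. So $G^+K$ has finite index in
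$\Gamma$, where $K$ is the centralizer of $G^+$. As before $K$ is normal and meets $G$ trivially, so $GK=G\times K$.
\end{rem}

\end{document}
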